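# Forcing finite minors by vertex and end degrees: planarity is the only obstruction

Claude

*Autonomous unpublished manuscript*

> Large vertex and end degrees do not force a $K_5$ minor, because infinite planar graphs can have both. We show that nothing else can go wrong: if a graph of any cardinality has no subdivided $K_r$, and all its vertices and ends have degree at least $d>c(r)$, then it has a planar induced subgraph whose vertices and ends have degree at least $d-c(r)$. For locally finite graphs with no planar ball of a given radius, we determine the degrees that force a $K_r$ minor up to additive terms independent of $r$. We also show that the end degree needed to force a $k$-connected subgraph has order $k\log k$, which closes a gap left by Stein.

## Introduction

Two theorems of Mader lie at the root of the extremal theory of sparse graphs: a finite graph of large minimum degree contains a subdivision of a large complete graph, and it contains a highly connected subgraph. Trees show that both fail for infinite graphs. The natural remedy is to ask that the ends have large degree too, where the degree of an end is the number of disjoint rays it contains.

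Stein [14] proved that this rescues the second theorem. It does not rescue the first, since there are planar graphs in which all vertices and ends have arbitrarily large degree. For this reason Stein [15] and Diestel [3] turned to other notions of end degree. These do force minors, but they do so by forcing a dense finite subgraph. They therefore say nothing about graphs, such as products of two trees, whose complete minors owe nothing to density.

In this paper we return to the ordinary end degree and ask what stops it from forcing minors. The answer is that every counterexample contains a planar one. This planar graph has almost the same vertex and end degrees as the graph containing it, and each of its vertices has only boundedly many neighbours outside it.

Here is the idea. Since all ends have large degree, we cannot keep cutting down a region of the graph along small separators. So we arrive at a region which no small separator splits. If the graph has no subdivided $K_r$, every finite part of this region is nearly embeddable in a surface of bounded genus. The genus can be removed by deleting finitely many vertices. The vortices may be infinite and may run into uncountably many ends. However, only boundedly many independent paths between two other vertices can enter them, so we can delete them at bounded cost to all degrees.

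Section 1 states the results, and Section 2 collects some lemmas on regions. The main theorem is proved in Section 3. In Section 4 we obtain almost exact bounds, by a different method, for graphs that are nowhere planar. Section 5 deals with highly connected subgraphs.

Our terminology follows [4]. Graphs are simple and non-empty, and need not be locally finite unless we say so.

## 1. Definitions, and statements of results

The *degree* of an end is the largest number of disjoint rays in it, as in Halin [11]. We write $\delta^*(G)\ge d$ if all vertices and all ends of $G$ have degree at least $d$. A *region* is a connected induced subgraph $C$ whose neighbourhood $N(C)$ is finite. We call a graph *planar* if all its finite subgraphs are; for countable graphs this is equivalent to being embeddable in the plane. A $TK_r$ is a subdivision of $K_r$.

The standard planar graph with $\delta^*\ge d$ is obtained from the $d$-regular tree by running a cycle through each level [3, 15]. Stein's *relative* end degrees exclude it, at the price of a condition on all suitable sequences of regions converging to an end [15, 16]. Diestel's *limit* degrees ask for just one such sequence, in which every boundary vertex of each region has large out-degree. He showed that they force dense finite subgraphs in locally finite graphs if there are only countably many ends, or if the regions are nested, but not in general [3].

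His counterexample contains large complete minors, but limit degrees do not force those either. Take a wheel with $k$ spokes and replace each rim edge with $k$ paths of length 2. Make the middle vertex of each of these paths the hub of a new copy of this graph, and iterate. The result is planar and has minimum degree at least $k$. Two consecutive rim vertices, the paths between them, and everything attached to the middle vertices of these paths form a region. Its complement is connected, and both its boundary vertices have $k+1$ neighbours outside it. Every end is the limit of a sequence of such regions.

Our main result says that for ordinary end degrees there is no obstruction other than planarity.

**Theorem 1.** *For every $r$ there is an integer $c=c(r)$ such that every graph $G$ with $\delta^*(G)\ge d>c$ contains either a $TK_r$ or a planar induced subgraph $P$ such that*

*(i) $\delta^*(P)\ge d-c$;*

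*(ii) every vertex of $P$ has at most $c$ neighbours in $G-P$.*

This yields a degree condition that forces any given finite topological minor, with no restriction on the ends or the cardinality of the graph.

**Corollary 2.** *Suppose that every end of $G$ has degree greater than $c(r)$, and that every planar induced subgraph of $G$ has a vertex with more than $c(r)$ neighbours outside it. Then $G\supseteq TK_r$.*

Indeed, the second assumption applied to single vertices gives $\delta(G)>c(r)$, so Theorem 1 applies. In a finite graph that assumption holds as soon as $\delta(G)>c(r)+5$. For finite graphs, Corollary 2 is therefore just Mader's theorem.

The proof of Theorem 1 uses the structure theorem of Robertson and Seymour [12], as extended to topological minors by Grohe and Marx [10]; see Diestel and Thomas [5] for an infinite version of the former. Böhme, Kawarabayashi, Maharry and Mohar [1] applied that structure theory to large highly connected finite graphs, where the planar outcome cannot occur. For infinite graphs with many automorphisms, alternatives between planarity and large complete minors were found by Thomassen [18] and by Esperet, Giocanti and Legrand-Duchesne [7].

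We make no attempt to optimize $c(r)$. But if planarity is ruled out locally, we can say almost exactly which degrees are needed. Let $h(r)$ be the least integer such that every finite graph of minimum degree at least $h(r)$ has a $K_r$ minor. By theorems of Kostochka and Thomason it has order $r\sqrt{\log r}$; see [4]. A *ball of radius $\rho$* is the subgraph induced by the vertices at distance at most $\rho$ from some vertex.

**Theorem 3.** *Let $G$ be a locally finite graph in which no ball of radius $\rho$ is planar. If all its vertices have degree at least $h(r)+3$, and all its ends have degree at least $r+2\rho+11$, then $G$ has a $K_r$ minor.*

The assumption on balls is easy to check. It holds for some $\rho$ in every non-planar vertex-transitive graph. It holds with $\rho=2$ in the cartesian product of any two graphs of minimum degree at least 3.

Neither bound can be lowered by much. Let $r\ge6$. First take a non-planar connected finite graph of minimum degree $h(r)-1$ without a $K_r$ minor, and attach a copy of it at every vertex of the square grid. This shows that vertex degrees of $h(r)-1$ do not suffice, however large the end degrees. Next take a rooted regular tree of large degree, and join every vertex to its $r-2$ nearest ancestors. This graph has tree-width $r-2$ and no planar ball of radius 1. It shows that end degrees of $r-2$ do not suffice, however large the vertex degrees.

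Our last theorem concerns Mader's other result. Stein [14] proved that vertex and end degrees of about $2k^2$ force a $(k+1)$-connected subgraph. For $k=5\ell$ with $\ell$ even, she also constructed graphs without such a subgraph whose vertices have degree at least $2^\ell$ and whose ends have degree at least $\ell\log\ell$. We show that her lower bound has the right order, and that linear vertex degrees are enough.

**Theorem 4.** *Let $k\ge1$. If all vertices of a graph have degree at least $22k$, and all its ends have degree greater than $40k\log_2(6k)$, then it has a $(k+1)$-connected subgraph.*

Applying Theorem 4 to the graph $P$ of Theorem 1, we obtain a common extension of Mader's two theorems.

**Corollary 5.** *For all $r$ and $k$ there is a $d$ such that every graph $G$ with $\delta^*(G)\ge d$ contains a $TK_r$ or a $k$-connected planar induced subgraph.*

## 2. Regions with few neighbours

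When we say that a set separates two vertices, or a vertex from an end, we mean that it does not contain those vertices. We shall often use the following fact: if an induced subgraph has a finite neighbourhood in $G$, then each of its ends has the same degree as the end of $G$ that contains it.

Our first lemma is the way in which end degrees enter the proofs. They play the same role in [14].

**Lemma 6.** *If $C_0\supsetneq C_1\supsetneq\dots$ are regions of $G$ with $|N(C_n)|\le s$ for all $n$, then $G$ has an end of degree at most $s$.*

**Proof.** Suppose that $\bigcap_n C_n$ has a component $D$. Every neighbour of $D$ lies in $N(C_n)$ for all large $n$. So $D$ has at most $s$ neighbours, and for large $n$ none of them lies in $C_n$. As $C_n$ is connected, $C_n=D$ for all large $n$, a contradiction. Hence $\bigcap_n C_n=\emptyset$.

Pick vertices $x_n\in C_n$, and join $x_n$ to $x_{n+1}$ by a path in $C_n$. Each vertex lies on only finitely many of these paths. Their union is thus infinite, connected and locally finite, so it contains a ray. This ray has a tail in every $C_n$, and so does every ray equivalent to it. Given $s+1$ such rays, choose $n$ so that none of them starts in $C_n$. They all meet $N(C_n)$, so they are not disjoint. $\square$

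We also need a converse. A vertex *dominates* an end if no finite set separates it from that end. If an end has finite degree $t$ and is dominated by exactly $m<\infty$ vertices, then every other vertex can be separated from it by at most $t+m$ vertices; see Gollin and Heuer [8, Corollary 5.8].

**Lemma 7.** *Let $G$ contain no $TK_r$, and let $\omega$ be an end of finite degree $t$. Then all but at most $r-1$ vertices can be separated from $\omega$ by fewer than $t+r$ vertices.*

**Proof.** No finite set separates two vertices that dominate $\omega$. Given $r$ such vertices, we could thus join them pair by pair to form a $TK_r$. So $m<r$. $\square$

The next lemma is well known; compare Thomassen and Woess [19].

**Lemma 8.** *For any two vertices $a,b$ of a graph and any $s\in\mathbb N$, there are only finitely many minimal $a$–$b$ separators of size at most $s$.*

**Proof.** Apply induction on $s$. We may assume that there is an $a$–$b$ path; fix one. Each minimal separator $S$ contains one of its finitely many inner vertices $z$, and $S\setminus\{z\}$ is a minimal $a$–$b$ separator in the graph with $z$ deleted. $\square$

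We can now find the region promised in the Introduction.

**Lemma 9.** *Let $q,d$ be positive integers with $d>2q$. Suppose that $\delta^*(G)\ge d$ and that every finite subgraph of $G$ has average degree at most $q$. Then for every finite set $F_0$ of vertices, $G$ has an infinite region $C$ avoiding $F_0$ such that*

*(i) every vertex of $C$ has at most $q$ neighbours outside $C$, and $\delta^*(C)\ge d-q$;*

*(ii) no two vertices of $C$ are separated in $G$ by fewer than $d-q$ vertices.*

**Proof.** The components of $G$ are regions without neighbours. By Lemma 6, there is thus a minimal region $D$ with $|N(D)|<d-q$. Since $\delta(D)>q$, it is infinite.

Let $F$ consist of $F_0$, of $N(D)$, and of all the vertices in minimal $a$–$b$ separators of size less than $d-q$ with $a,b\in N(D)$. By Lemma 8 this set is finite. As long as some vertex outside $F$ has more than $q$ neighbours in $F$, add it to $F$. This process stops, since the average degree of $G[F]$ never exceeds $q$.

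Let $C$ be a component of $D-F$. Then $N(C)\subseteq F$, so $C$ is a region satisfying (i). It is infinite, because $\delta(C)\ge d-q>q$.

For (ii), suppose that $u,v\in C$ have a minimal separator $S$ with $|S|<d-q$. Let $A$ and $B$ be the components of $G-S$ containing $u$ and $v$. Then $N(A)=N(B)=S$. If $A$ avoided $N(D)$, it would be a proper subregion of $D$, contrary to the choice of $D$. So $A$ contains a vertex $a\in N(D)$, and likewise $B$ contains a vertex $b\in N(D)$. Now $S$ is a minimal $a$–$b$ separator, so $S\subseteq F$. But $C$ contains a $u$–$v$ path avoiding $F$, a contradiction. $\square$

## 3. Planarity is the only obstruction

A finite graph $H$ is *$a$-nearly embeddable* if it has a set $A$ of at most $a$ vertices such that $H-A=H_0\cup H_1\cup\dots\cup H_p$ with $p\le a$, where

- $H_0$ is embedded in a surface of Euler genus at most $a$;
- $H_1,\dots,H_p$, the *vortices*, are pairwise disjoint;
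- the surface contains disjoint closed discs $\Delta_1,\dots,\Delta_p$ such that $H_0$ meets $\Delta_i$ exactly in the vertices of $H_0\cap H_i$, and these *cuff vertices* lie on the boundary of $\Delta_i$;
- if $w_1,\dots,w_n$ are the cuff vertices on $\Delta_i$, listed along its boundary from a suitable starting point, then $H_i$ has a path-decomposition $(B(w_1),\dots,B(w_n))$ with $w_j\in B(w_j)$ and $|B(w_j)|\le a$ for all $j$.

We use the following result [10, 12].

**Structure Theorem.** *For every $r$ there is an $a$ such that every finite graph without a $TK_r$ has a tree-decomposition of adhesion at most $a$ in which every torso either is $a$-nearly embeddable or has at most $a$ vertices of degree greater than $a$.*

From a near-embedding we keep only three properties, chosen so that they pass to infinite graphs. Call a set $Z$ of vertices of a graph $H$ a *$b$-fringe* of $H$ if

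1. every finite subgraph of $H-Z$ has Euler genus at most $b$;
2. every finite subgraph of $H[Z]$ has tree-width at most $b$;
3. for distinct vertices $u,v\notin Z$, any set of independent $u$–$v$ paths in $H$ has at most $b$ members that meet $Z$.

**Lemma 10.** *For every $a$ there is a $b$ such that every $a$-nearly embeddable graph has a $b$-fringe.*

**Proof.** With the notation above, let $Z:=A\cup V(H_1)\cup\dots\cup V(H_p)$. Then (1) holds if $b\ge a$.

For (2) we use a standard argument, as in Grohe [9]. Take the subgraph of $H_0$ induced by the cuff vertices. In each disc add the path $w_1\dots w_n$, and a new vertex adjacent to all of $w_1,\dots,w_n$. The resulting graph lies in our surface, and its components have diameter at most $3a$. By a theorem of Eppstein [6], the tree-width of a connected graph is bounded in terms of its genus and diameter. So our graph has a tree-decomposition of width bounded in terms of $a$. In every part delete the new vertices, replace each cuff vertex $w$ with $B(w)$, and add $A$. This is a tree-decomposition of $H[Z]$, since the cuff vertices $w$ for which $B(w)$ contains a given vertex form a subpath of $w_1\dots w_n$. Its width is again bounded.

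For (3), consider a set of independent $u$–$v$ paths that meet $Z$. At most $a$ of them meet $A$; discard these. On each remaining path, the first vertex in $Z$ is a cuff vertex, which we call its *entry point*. It suffices to show that no disc $\Delta_i$ carries more than $(3a+1)(2a+2)$ entry points.

Suppose that $\Delta_1$ does. Put $m:=3a+2$. In the order $w_1,\dots,w_n$, select entry points $x_1,\dots,x_m$ with at least $2a+1$ other entry points between any two consecutive ones. Join $x_1,\dots,x_m$ to the centre of $\Delta_1$ by spokes. Deleting the spokes splits $\Delta_1$ into $m$ *sectors*. Let $\Theta$ be the union of the spokes and of the initial segments, from $u$ to the $x_j$, of the selected paths. It consists of $m$ independent paths from $u$ to the centre of $\Delta_1$, and it avoids $v$ and all the other discs.

By Euler's formula, $\Theta$ has at least $m-a$ faces. Every face contains a sector, so at most $2a$ sectors share their face with another sector. At most $a$ faces contain $v$ or one of the other discs. Disregarding also the sector between $x_m$ and $x_1$, we find an index $j<m$ such that

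> the face $f$ containing the sector between $x_j$ and $x_{j+1}$ contains no other sector, meets no other disc, and does not contain $v$.

At least $2a+1$ of our paths have their entry points strictly between $x_j$ and $x_{j+1}$. One of them, $Q$ say, avoids $B(x_j)\cup B(x_{j+1})$. Let $M$ be the union of the sets $B(w)$ with $w$ strictly between $x_j$ and $x_{j+1}$, and let $y$ be the last vertex of $Q$ in $M$.

As $y\notin B(x_j)\cup B(x_{j+1})$, every $w$ with $y\in B(w)$ lies strictly between $x_j$ and $x_{j+1}$. Hence all neighbours of $y$ in $H_1$ lie in $M$, and the edge of $Q$ following $y$ belongs to $H_0$. So $y$ is a cuff vertex strictly between $x_j$ and $x_{j+1}$, and $y\in f$.

Let $y'$ be the next vertex of $Q$ in $Z\cup\{v\}$. The path $yQy'$ lies in $H_0$ and avoids $\Theta$, so $y'\in f$. But $y'$ is either $v$ or a cuff vertex outside $M$, and $f$ contains no such vertex. This contradiction proves (3). $\square$

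To apply the Structure Theorem we use a simple observation.

$(*)$ *If $U$ is a finite set of vertices no two of which are separated in $G$ by at most $a$ vertices, then $G$ has a finite subgraph $G'\supseteq G[U]$ such that every tree-decomposition of $G'$ of adhesion at most $a$ has a part containing $U$.*

Indeed, form $G'$ by adding to $G[U]$, for every two non-adjacent vertices of $U$, a set of $a+1$ independent paths between them. Then every two vertices of $U$ share a part. By the Helly property of subtrees, they all do.

**Lemma 11.** *For every $r$ there is a $b$ with the following property. Let $G$ contain no $TK_r$, and let $C$ be an induced subgraph with $\delta(C)>b$, no two of whose vertices are separated in $G$ by at most $b$ vertices. Then $C$ has a $b$-fringe.*

**Proof.** Take $a$ from the Structure Theorem and $b\ge a$ from Lemma 10. A $b$-fringe of a graph induces one in each of its subgraphs, and any failure of (1)–(3) shows in a finite subgraph. By compactness, it is therefore enough to find a $b$-fringe of $C[U]$ for every finite $U\subseteq V(C)$.

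Enlarge $U$ so that $C[U]$ has more than $a$ vertices of degree greater than $a$. Apply the Structure Theorem to the graph $G'$ from $(*)$. Some torso contains $C[U]$. This torso must be $a$-nearly embeddable, so it has a $b$-fringe, and hence so does $C[U]$. $\square$

**Proof of Theorem 1.** By Mader's theorem [4], there is a positive integer $q$ such that every finite graph of average degree greater than $q$ contains a $TK_r$. Take $b$ from Lemma 11 and put
$$c:=4q+b+r+3.$$
Let $\delta^*(G)\ge d>c$, and assume that $G$ contains no $TK_r$.

Let $C_1$ be a region of $G$ as provided by Lemma 9. By Lemma 11 it has a $b$-fringe $Z$. A graph of bounded genus has only boundedly many disjoint non-planar subgraphs. By (1), a maximal set of disjoint finite non-planar subgraphs of $C_1-Z$ is thus finite. Let $F_0$ be the set of their vertices, so that $C_1-Z-F_0$ is planar.

Now apply Lemma 9 to $C_1$ and $F_0$. We obtain a region $C_2$ of $C_1$ that avoids $F_0$ and satisfies $\delta^*(C_2)\ge d-2q$. Each of its vertices has at most $2q$ neighbours in $G-C_2$, and

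$(\dagger)$ *no two vertices of $C_2$ are separated in $C_1$ by fewer than $d-2q$ vertices.*

We show that the planar graph $P:=C_2-Z$ is as desired.

First, $P$ has at least two vertices. Otherwise, by (2), every finite subgraph of $C_2$ has a tree-decomposition into parts of size at most $b+2$. Lemma 9 applied to $C_2$ gives $b+3$ vertices no two of which are separated in $C_2$ by fewer than $d-3q$ vertices. As $d-3q>b+2$, this contradicts $(*)$.

Next, suppose that some $u\in P$ has a set $N$ of $b+1$ neighbours in $Z\cap V(C_2)$. Pick $v\in P-u$. If at most $b$ vertices other than $v$ met all the $v$–$N$ paths in $C_1-u$, then together with $u$ they would separate $v$ from some vertex of $N$ in $C_1$, contrary to $(\dagger)$. So $C_1-u$ contains a $v$–$N$ fan of size $b+1$. It extends to $b+1$ independent $v$–$u$ paths that all meet $Z$, contradicting (3).

Every vertex of $P$ thus has at most $2q+b$ neighbours in $G-P$. This proves (ii), and shows that $\delta(P)\ge d-2q-b\ge d-c$. Since $d-2q-b>q$, it also shows that $P$ is infinite.

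Finally, consider an end of $P$ of finite degree $t$. As $P$ has a finite neighbourhood in $C_1-Z$, the corresponding end of $C_1-Z$ also has degree $t$. By Lemma 7, some set $S$ of fewer than $t+r$ vertices separates a vertex $v\in P$ from this end in $C_1-Z$, and hence from some vertex $u\in P$. By $(\dagger)$ there are $d-2q$ independent $u$–$v$ paths in $C_1$. At most $b$ of them meet $Z$, and all the others meet $S$. Hence $t+r>d-2q-b$, so $t\ge d-c$. This completes the proof of (i). $\square$

## 4. Almost exact bounds for nowhere planar graphs

This section does not use the Structure Theorem. We work instead with the ray graphs and the pebble game of Bowler, Elbracht, Erde, Gollin, Heuer, Pitz and Teegen [2]. In their game, pebbles fail to pass each other only along long paths of vertices of degree 2. We shall use non-planarity to make them pass there too, much as crosses are used in proofs of the flat wall theorem.

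Our tool is the following consequence of the two paths theorem of Seymour [13] and Thomassen [17].

**Two Paths Theorem.** *Let $s_1,t_1,s_2,t_2$ be distinct vertices of a finite graph $K$ that contains no two disjoint paths joining $s_1$ to $t_1$ and $s_2$ to $t_2$. Then there are vertex sets $A_1,\dots,A_p$, each avoiding these four vertices and having at most three neighbours, such that $K-\bigcup_i A_i$ is planar.*

Note that a vertex with a fan of four paths to $\{s_1,t_1,s_2,t_2\}$ lies in none of the $A_i$.

**Proof of Theorem 3.** We may assume that $r\ge2$. By Lemma 6, $G$ has a minimal region $C$ with $|N(C)|\le3$. Then $\delta(C)\ge h(r)$, so we are done if $C$ is finite. Otherwise $C$ contains a ray. Put $t:=2\rho+9$, and let $\mathcal R$ be a set of $r+t+2$ disjoint equivalent rays in $C$.

The *ray graph* $\Gamma$ has vertex set $\mathcal R$. Two rays $X,Y$ are adjacent in $\Gamma$ if outside every finite vertex set there is an $X$–$Y$ path that meets no other ray from $\mathcal R$. For each non-adjacent pair choose a finite set witnessing this, and let $S_0$ be the union of these sets. Then the rays met by any walk in $G-S_0$, taken in order, form a walk in $\Gamma$. In particular, $\Gamma$ is connected.

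Call a path $X_0X_1\dots X_{t+1}$ in $\Gamma$ *bare* if $X_1,\dots,X_t$ have degree 2 in $\Gamma$.

**Claim.** *For every bare path $X_0\dots X_{t+1}$ and every finite $S\subseteq V(G)$, there are two disjoint $X_0$–$X_{t+1}$ paths in $G-S$ whose endvertices come in opposite orders on $X_0$ and $X_{t+1}$, and which meet no ray from $\mathcal R\setminus\{X_0,\dots,X_{t+1}\}$.*

To prove this, enlarge $S$ so that it contains $S_0\cup N(C)$ and meets each ray from $\mathcal R$ in an initial segment. Write $X_j':=X_j-S$. Delete from $G-S$ all the rays from $\mathcal R$ other than $X_1,\dots,X_t$. The tails $X_1',\dots,X_t'$ lie in one component $H$ of what remains. Then $H\subsetneq C$, and all neighbours of $H$ lie in $S\cup X_0'\cup X_{t+1}'$.

Choose disjoint $X_0'$–$X_{t+1}'$ paths $Q_0=a_0\dots b_0$ and $Q_1=a_1\dots b_1$ through $H$, each meeting all of $X_1',\dots,X_t'$. By taking $Q_1$ far enough out, we ensure that $a_0$ precedes $a_1$ on $X_0$ and that $b_0$ precedes $b_1$ on $X_{t+1}$. Call these four vertices the *terminals*, and let $K$ be the subgraph induced by them and $H$. It suffices to find disjoint $a_0$–$b_1$ and $a_1$–$b_0$ paths in $K$.

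Let $x_j$ be the first vertex of $X_j'$. Let $F$ be the union of all the minimal $u$–$x_j$ separators in $H$ of size at most 3, where $u\in N(S)\cap V(H)$ and $1\le j\le t$. By local finiteness and Lemma 8, $F$ is finite. One component $H'$ of $H-F$ contains tails of all of $X_1,\dots,X_t$.

Pick $x\in X_{\rho+5}\cap H'$ so far out that the ball $B$ of radius $\rho$ around $x$ avoids $S\cup F$. The only rays from $\mathcal R$ that $B$ can meet are $X_5,\dots,X_{t-4}$. Hence $B\subseteq H'$.

We show that every $y\in B$ has a fan of four paths to the terminals in $K$. By Menger's theorem it suffices, given a set $T\not\ni y$ of at most three vertices, to find a path from $y$ to a terminal in $K-T$. Let $A$ be the component of $H-T$ containing $y$. By the minimality of $C$, it has a neighbour outside $T$, and this lies in $S\cup X_0'\cup X_{t+1}'$. Let us deduce that $A\supseteq X_j'$ for some $j$.

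If $A$ has a neighbour on $X_0'$, we can walk from $x$ through $B$ to $y$, and then through $A$ to $X_0'$. This walk meets all of $X_1',\dots,X_4'$, and it does so in $A$. One of these four rays avoids $T$, and thus lies in $A$. The case of $X_{t+1}'$ is symmetrical.

Otherwise $A$ contains a vertex $u\in N(S)$. Choose $j\in\{1,\dots,t\}$ so that $X_j'$ avoids $T$. If $X_j'\not\subseteq A$, then $T$ contains a minimal $u$–$x_j$ separator $T'$ of $H$, and $T'\subseteq F$. But $A\cup H'\cup X_j'$ is connected, contains $u$ and $x_j$, and avoids $T'$. So again $X_j'\subseteq A$.

The paths $Q_0$ and $Q_1$ contain four paths from $X_j'$ to the terminals that are disjoint outside $X_j'$. One of these avoids $T$, so $y$ is joined to a terminal in $K-T$. Hence our fans exist.

Now apply the Two Paths Theorem to the union of $B$ with one such fan for each of its vertices. As $B$ is not planar, the two desired paths exist. This proves the Claim.

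Place $r$ labelled pebbles on distinct vertices of $\Gamma$, so that the set $W$ of the $t+2$ empty vertices is connected. We allow two kinds of move:

- *sliding* a pebble to an empty neighbour;
- *exchanging* two pebbles on the endvertices of a bare path whose inner vertices are empty.

A position is *realized* by $r$ disjoint rays of $G$, one for each pebble, if each shares a tail with the ray on which its pebble stands. Every move can be carried out on the realizing rays: reroute them along a path given by the definition of $\Gamma$, or along the two paths given by the Claim. By choosing these paths outside a large finite set, we keep the rays disjoint, preserve any prescribed initial segments, and make their new parts avoid any prescribed finite set.

It is therefore enough to show that every two pebbles can be brought to adjacent vertices. We then do this for all pairs in turn. Each time we fix a path, far out, that joins the two realizing rays and avoids the other rays and the paths fixed earlier. In the end, the $r$ rays and these paths form a model of $K_r$.

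Call two pebbles *interchangeable* if some sequence of moves swaps them and returns all other pebbles to their places. Moves are reversible and do not depend on labels. So this property is unaffected by moves, and it defines an equivalence relation. As $\Gamma$ is connected, some two pebbles can be made adjacent. It thus remains to show that all pebbles are interchangeable.

Two pebbles that are alone in a connected subgraph of $\Gamma$ can be slid onto any two of its vertices, in some order. If that subgraph has a vertex of degree at least 3, they are interchangeable: slide them onto two neighbours of this vertex, and swap them using a third.

Whenever $W$ is connected, all the pebbles on $N(W)$ are interchangeable. This is clear if $\Gamma[W]$ has a vertex of degree at least 3. If not, $\Gamma[W]$ has a spanning path $X_0\dots X_{t+1}$. If an inner vertex of this path has a neighbour outside $W$, then the pebble on that neighbour is interchangeable with every other pebble on $N(W)$, by the previous paragraph. Otherwise the path is bare. Then any two pebbles on $N(W)$ can be slid onto its endvertices and exchanged.

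Finally, we can move $W$ around. Given $Y\in N(W)$, take a spanning tree of $\Gamma[W\cup\{Y\}]$ in which $Y$ is a leaf, and slide the pebble on $Y$ to another leaf. The new set of empty vertices is connected and contains $Y$. The pebble just moved was adjacent to the old set and is adjacent to the new one. So the pebbles on $N(W)$ belong to the same equivalence class before and after this step. By repeating it we can bring $W$ next to any given pebble. Hence there is only one class. $\square$

## 5. Highly connected subgraphs

As in the proofs of Mader and Stein [14], we split a graph along a small separator and continue in one of the two sides. The difficulty is that a neighbour of the current region may send edges to both sides. But if it sends only $O(k)$ edges to the region, then halving will use them up in $O(\log k)$ steps. We account for this by a concave weight.

**Proof of Theorem 4.** Suppose that $\delta(G)\ge22k$ and that $G$ has no $(k+1)$-connected subgraph. Put
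$$K:=6k,\qquad \varepsilon:=1/\log_2K,\qquad M:=40k/\varepsilon .$$
We shall find an end of degree at most $M$.

Let $C$ be an induced subgraph with $N(C)$ finite. For $x\notin C$, let $n_C(x)$ be the number of neighbours of $x$ in $C$, or $K$ if there are more than $K$. Define
$$\lambda(C):=\sum_{x\in N(C)} n_C(x)/K,\qquad \mu(C):=\sum_{x\in N(C)} n_C(x)^{\varepsilon}.$$
Each neighbour of $C$ contributes at most 1 to $\lambda(C)$, and between 1 and 2 to $\mu(C)$. In particular, $|N(C)|\le\mu(C)$. Call a region *good* if it has minimum degree at least $K$.

*Cleaning.* If $|C|\ge5k$ and $\lambda(C)\le4k$, then $C$ contains a good region $C'$ with $\lambda(C')\le\lambda(C)$ and $\mu(C')\le\mu(C)+8k$.

Indeed, suppose that $v\in C$ has fewer than $K$ neighbours in $C$. Then it has more than $16k$ neighbours $x$ outside $C$, of which at most $4k$ satisfy $n_C(x)=K$. Deleting $v$ from $C$ therefore lowers $n_C(x)$ by 1 for more than $2K$ vertices $x$. Counting also the contribution of $v$ itself, we see that $\lambda$ drops by more than 1 and $\mu$ rises by at most 2. So we can delete such vertices at most $4k$ times. Let $C'$ be a component of what remains.

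*Splitting.* Every good region $C$ has disjoint induced subgraphs $C_1,C_2$, each with at least $5k$ vertices, such that
$$\lambda(C_i)\le\lambda(C)+k,\qquad \mu(C_i)\le\mu(C)+2k\qquad(i=1,2),$$
$$\min_i\lambda(C_i)\le\tfrac12\lambda(C)+k,\qquad \min_i\mu(C_i)\le2^{-\varepsilon}\mu(C)+2k.$$

To see this, let $H$ be the subgraph induced by $C$ and the vertices $x$ with $n_C(x)=K$. Every vertex of $H$ has at least $K$ neighbours in $C$. As $H$ is not $(k+1)$-connected, we can partition $V(H)$ into a set $S$ of size at most $k$ and two non-empty sets $A_1,A_2$ with no edge between them. Let $C_i$ be induced by $A_i\cap V(C)$. Any vertex of $A_i$ has at least $K-k=5k$ neighbours in $C_i$, so $|C_i|\ge5k$.

All neighbours of $C_i$ lie in $S\cup N(C)$. Those in $S$ contribute at most $k$ to $\lambda(C_i)$ and at most $2k$ to $\mu(C_i)$. Every $x\in N(C)\setminus S$ satisfies
$$n_{C_1}(x)+n_{C_2}(x)\le n_C(x).$$
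This is clear if $n_C(x)<K$. If $n_C(x)=K$, then $x$ lies in $A_1$ or $A_2$, so one of the terms on the left is zero. By concavity, it follows that
$$n_{C_1}(x)^\varepsilon+n_{C_2}(x)^\varepsilon\le2^{1-\varepsilon}n_C(x)^\varepsilon .$$
Summing over $x$ gives the four inequalities.

Now let $C$ be a good region with $\lambda(C)\le3k$ and $\mu(C)\le M$; any component of $G$ is one. Split it, take the side with the smaller value of $\mu$, and clean. We get a good region with $\lambda\le4k$ and $\mu\le2^{-\varepsilon}M+10k$. Split again, take the side with the smaller value of $\lambda$, and clean. This gives a good region $C'\subsetneq C$ with $\lambda(C')\le3k$ and
$$\mu(C')\le2^{-\varepsilon}M+20k\le(1-\varepsilon/2)M+20k=M.$$
Iterating, we obtain a strictly decreasing sequence of regions with at most $M$ neighbours each. By Lemma 6, $G$ has an end of degree at most $M$. $\square$

A $k$-connected planar graph satisfies $\delta^*\ge k-4$, by Lemma 7 with $r=5$. So Corollary 5 gives an exact criterion. In a class of graphs closed under taking induced subgraphs, large vertex and end degrees force every finite graph as a topological minor if and only if the planar graphs in the class have bounded connectivity.

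The main question left open is quantitative. Theorem 3 suggests that the constant in Theorem 1 need be no larger than finite graphs require.

**Problem.** *Does Theorem 1 hold with $c(r)=O(r^2)$? If we ask only for a $K_r$ minor, does it hold with $c(r)=O(r\sqrt{\log r})$?*
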